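# Fully Localized Lump Solutions to a (3+1)-Dimensional Jimbo-Miwa Like Equation and Their Classification

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Jimbo-Miwa like equation associated with the generalized bilinear derivatives of prime $p=3$ is studied without reducing its dimension. Smooth rational solutions $u$, localized in all directions of three-dimensional space and having any prescribed number of peaks, are generated from polynomials multiplied by an exponential factor. They are proved to be the only lumps of the bilinear equation whose denominator, of arbitrary degree, has a positive definite weighted leading part. In this class no purely polynomial solution exists, and the auxiliary field must be unbounded. The same method shows that the reduction $z=x$ has no multi-lumps or higher order lumps in this class, while the reduction $z=y$ has travelling lumps of every even degree, all of which are determined.

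## 1. Introduction

Lumps are nonsingular rational waves which decay in every direction of space. They are plentiful in two space dimensions and hard to find in three, where the usual constructions give lump-type solutions that fail to decay along some line. A standard example is the Jimbo-Miwa equation

$$u_{xxxy}+3u_{xx}u_y+3u_xu_{xy}+2u_{yt}-3u_{xz}=0. \tag{1}$$

Tang and Liang [1] solved Eq.(1) by variable separation, and Ma [2] found its quadratic lump-type solutions. Ma and Zhou [3] characterized the positive quadratic solutions of Hirota bilinear equations, and proved that these give no lumps of the generalized KP equations in three or more space dimensions. Using Ma's generalized bilinear derivatives [4], Harun-Or-Roshid and Ali [5] introduced a Jimbo-Miwa like equation. They obtained two classes of real quadratic lumps after setting $z=x$ or $z=y$, and proposed the search for higher order lumps, above all in (3+1) dimensions. Batwa and Ma [6] later gave lump-type and interaction solutions of a (3+1)-dimensional Jimbo-Miwa like equation. Vásquez Campos [7] characterized the polynomial solutions of the related (1+1)-dimensional bilinear KdV-like equation. We know of no earlier rational solution of the equation of [5] that is localized in all of $(x,y,z)$, and of no classification of its lumps in arbitrary degree.

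In this article, we construct such solutions (Theorem 1) and classify them (Theorem 2). We then return to the two reductions of [5] (Theorems 3 and 4). The construction uses the fact that generalized bilinear derivatives lack the gauge invariance which characterizes Hirota's derivatives [8]. The classification borrows the classical idea of following the poles of a rational solution [9].

## 2. Formulation of the Equation and its Leading Parts

The generalized bilinear equation of [5] is

$$(D_{3,x}^3D_{3,y}+2D_{3,y}D_{3,t}-3D_{3,x}D_{3,z})f\cdot f
=2\left(3f_{xx}f_{xy}+2ff_{yt}-2f_yf_t-3ff_{xz}+3f_xf_z\right)=0. \tag{2}$$

Put $u=2(\ln f)_x$ and $v=2(\ln f)_y$. Dividing Eq.(2) by $f^2$ and differentiating in $x$ gives the Jimbo-Miwa like equation

$$\tfrac38\left[(2u_x+u^2)(2u_y+uv)\right]_x+2u_{yt}-3u_{xz}=0,\qquad v_x=u_y. \tag{3}$$

When expanded, this is Eq.(10) of [5]. From now on we write $T=3t/2$.

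**Definition.** Let $F=x^n+\cdots$, $n\ge1$, be a positive polynomial in $(x,y,z)$, monic in $x$, whose coefficients are real analytic functions of $T$ on an interval. We call $F$ *admissible* if there is a positive integer $m$ with the following property. When $x,y,z$ are given the weights $\sigma=m/n,\,1,\,1$, the highest weight in $F$ is $m$, and the part $F^0$ of weight $m$ is positive for all $(x,y,z)\ne0$ and all $T$. For the reduced equations, $z$ is omitted.

The numbers $n$ and $m$ are then even, and $F$ contains $y^m$. Also $2F_x/F=O(R^{-\sigma})$ as $R=|x|^{1/\sigma}+|y|+|z|\to\infty$, so $2F_x/F$ is localized in all directions. Up to normalization, every positive polynomial with a positive definite top-degree form is admissible, with $m=n$. For the positive quadratic functions of [5], this definiteness is the determinant condition imposed there.

The general positive $f$ with $u=2F_x/F$ is $f=a(y,z,T)F$, where $a>0$ is smooth. With $\ell=a_y/a$, Eq.(2) becomes

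$$(\ln F)_{xz}-(\ln F)_{yT}-\frac{F_{xx}(F_{xy}+\ell F_x)}{F^2}=\ell_T .$$

The left side tends to zero as $x\to\infty$. Hence Eq.(2) is equivalent to $\ell_T=0$ together with

$$(\ln F)_{xz}-(\ln F)_{yT}=\frac{F_{xx}(F_{xy}+\ell F_x)}{F^2}. \tag{4}$$

Multiplying by $F^2$ and comparing coefficients of $x^{2n-3}$ shows that $\ell$ is a polynomial in $(y,z)$. Let $d$ be its degree, with $d=-\infty$ if $\ell=0$, and set

$$\tau=\min(\sigma,\ 3\sigma-1-d).$$

The weight of a quotient of polynomials means the difference of their weights.

**Lemma 1.** *Let $F$ be admissible.*

*(a) If $H\ne0$ is a polynomial of weight at most $m$, with leading part $H^0$ and $\deg_xH<n$, then $(H^0/F^0)_y\ne0$. Hence this is the leading part of $(H/F)_y$.*

*(b) If $aF$ solves Eq.(2), then $\tau\ge0$. If $\tau>0$, then $F$ is a polynomial in $T$, and it still has weight $m$ when $T$ is given the weight $\tau$.*

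*Proof.* (a) Suppose that $H^0/F^0$ is independent of $y$. Letting $y\to\infty$ shows that it is the ratio of the coefficients of $y^m$, a function of $T$ alone. Comparing coefficients of $x^n$ shows that this function is zero, a contradiction.

(b) Write Eq.(4) as

$$\left(\frac{F_T}{F}\right)_y=(\ln F)_{xz}-\frac{F_{xx}F_{xy}}{F^2}-\ell\,\frac{F_xF_{xx}}{F^2}. \tag{5}$$

The left side has weight at most $-1$. The terms on the right have weights at most $-\sigma-1$, at most $-3\sigma-1$, and exactly $d-3\sigma$. So $d-3\sigma\le-1$, that is, $\tau\ge0$. The right side has weight at most $-1-\tau$.

We claim that $\partial_T^jF$ has weight at most $m-j\tau$. Assume this for all orders below $j$, and apply $\partial_T^{j-1}$ to Eq.(5). Every resulting term other than $(\partial_T^jF/F)_y$ involves only lower $T$-derivatives and has weight at most $-1-j\tau$. Part (a) then gives the claim for $j$. If $\tau>0$, the derivatives vanish for large $j$, and Taylor's formula completes the proof. ∎

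Let $g$ be the part of $F$ of weight $m$ when $T$ has weight $\tau$. Thus $g=F^0$ if $\tau=0$, and $g|_{T=0}=F^0$ if $\tau>0$. The terms of weight $-1-\tau$ in Eq.(4) give

$$\varepsilon(\ln g)_{xz}-(\ln g)_{yT}=L\,\frac{g_xg_{xx}}{g^2}. \tag{6}$$

Here $\varepsilon=1$ if $\tau=\sigma$, and $\varepsilon=0$ otherwise. The polynomial $L(y,z)$ is the top-degree form of $\ell$ if $\tau=3\sigma-1-d$, and is zero otherwise.

## 3. Lump Solutions of the Jimbo-Miwa Like Equation and its Reductions

### 3.1 Lumps localized in three space dimensions

Take the trial solution $F=(x-p)^2+q$, where $p$ and $q$ depend on $(y,z,T)$. Insert it into Eq.(4), multiply by $F^2$ and collect the powers of $x-p$. This gives the constraints

$$p_{yT}=0, \tag{7}$$

$$q_{yT}=2(p_z+p_yp_T), \tag{8}$$

$$-2\ell=q_z+p_yq_T+p_Tq_y, \tag{9}$$

$$2qq_{yT}-q_yq_T=4p_y. \tag{10}$$

**Theorem 1.** *Let $c,x_0$ be real, and let $q(y,z)$ be any positive polynomial that tends to infinity with $y^2+z^2$. Then*

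$$f=\exp\left(-\frac12\int_0^y(q_z+cq_y)\,dy\right)\left[(x-cT-x_0)^2+q(y,z)\right] \tag{11}$$

*solves Eq.(2). The resulting solution of Eq.(3),*

$$u=\frac{4(x-cT-x_0)}{(x-cT-x_0)^2+q},\qquad v=\frac{2q_y}{(x-cT-x_0)^2+q}-q_z-cq_y, \tag{12}$$

*is rational and nonsingular, and $u\to0$ as $x^2+y^2+z^2\to\infty$.*

*Proof.* Eqs.(7)–(10) hold with $p=cT+x_0$ and $\ell=-(q_z+cq_y)/2$, and $\ell_T=0$. Localization follows from $|u|\le4[(x-p)^2+q]^{-1/2}$. ∎

The simplest case is

$$f=e^{-yz}(1+x^2+y^2+z^2),\qquad u=\frac{4x}{1+x^2+y^2+z^2}.$$

Multi-lumps are obtained by choosing distinct points $(y_j,z_j)$, a number $\delta>0$, and

$$q=\delta^2+\prod_{j=1}^N\left[(y-y_j)^2+(z-z_j)^2\right]. \tag{13}$$

For fixed $(y,z)$, the extreme values of $u$ are $\pm2/\sqrt q$, taken at $x-p=\pm\sqrt q$. By the minimum modulus principle in the variable $y+iz$, the local minima of $q$ are exactly the points $(y_j,z_j)$. So $u$ has exactly $N$ peaks and $N$ troughs, of heights $\pm2/\delta$, located at $(cT+x_0\pm\delta,\,y_j,\,z_j)$. The corresponding $F$ is admissible, with $n=2$ and $m=2N$.

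### 3.2 Classification in arbitrary degree

**Theorem 2.** *Let $f=a(y,z,T)F$ solve Eq.(2), where $F$ is admissible with any $n$ and $m$. Then $n=2$, and $f$ is given by Eq.(11), up to a factor depending only on $(z,T)$. Moreover $v$ is unbounded, and no admissible polynomial is itself a solution of Eq.(2).*

No travelling wave form is assumed here. The proof rests on two lemmas about Eq.(6).

**Lemma 2.** $L\neq0$.

*Proof.* If $L=0$, then $\tau=\sigma$ and $\varepsilon=1$. At $T=0$, Eq.(6) says that $(\ln F^0)_{xz}$ is the $y$-derivative of a rational function, so it has no residues in $y$.

Let $y=Y(x,z)$ be a root of $F^0$, on a small real open set with $x>0$ where the roots are analytic and have constant multiplicities. The vanishing of the residue gives $Y_{xz}=0$. Homogeneity gives $\sigma xY_x+zY_z=Y$. Together these imply $Y=\alpha x^{1/\sigma}+\beta z$ with complex constants $\alpha,\beta$.

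By analytic continuation and continuity, $F^0(s^\sigma,\alpha s+\beta z,z)=0$ for all $s\ge0$ and all real $z$. The real linear function $\operatorname{Im}(\alpha s+\beta z)$ has a zero $(s,z)\ne0$ with $s\ge0$. This gives a nontrivial real zero of $F^0$, a contradiction. ∎

**Lemma 3.** $n=2$.

*Proof.* Let $M$ be the field of quotients of complex-valued analytic functions of $T$, and let $K$ be the algebraic closure of $M(z)$. Then $g\in K[x,y]$. Its roots $x_1,\dots,x_n$ in $x$ are algebraic over $K(y)$, and the derivations $\partial_y,\partial_z,\partial_T$ extend uniquely to algebraic extensions.

The roots are distinct. Indeed, a root of multiplicity $\mu\ge2$ would give the right side of Eq.(6) a triple pole with coefficient $L\mu^2(\mu-1)$, whereas the left side has at most double poles.

*Step 1: every zero $y=Y\in K$ of the discriminant of $g$ satisfies $Y_T=0$.*

Suppose $Y_T\ne0$. Then $Y$ is not algebraic over $\mathbb C(z)$, so $L(Y,z)\ne0$. Let $X\in K$ be a root of $g(x,Y)$ of multiplicity $\mu\ge2$, and put $\xi=x-X$, $\eta=y-Y$.

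Give $\eta$ the order $1$ and $\xi$ the order $\kappa=\min j/(\mu-i)>0$, where the minimum is over the monomials $\xi^i\eta^j$ of $g$ with $i<\mu$. Such monomials exist because the roots are distinct. Up to a factor in $K$, the lowest order part of $g$ is a polynomial $P=\xi^\mu+\cdots$ which depends on $\eta$.

In these variables $\partial_T$ is differentiation of the coefficients minus $X_T\partial_\xi+Y_T\partial_\eta$, and similarly for $\partial_z$. So Eq.(6) contains the two nonzero terms

$$Y_T(\ln P)_{\eta\eta}\quad\text{and}\quad L(Y,z)\frac{P_\xi P_{\xi\xi}}{P^2},$$

of orders $-2$ and $-3\kappa$. Apart from higher order corrections to these, all terms have order at least $\min(-2\kappa,-1-\kappa)$, which exceeds $\min(-2,-3\kappa)$. The two displayed terms must therefore be equal, and $\kappa=2/3$. After rescaling $\eta$,

$$PP_{\eta\eta}-P_\eta^2=P_\xi P_{\xi\xi},\qquad P=\xi^\mu+e\,\xi^{\mu-3}\eta^2+\cdots, \tag{14}$$

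where $e=0$ if $\mu=2$. Setting $\eta=0$ gives $e=\mu^2(\mu-1)/2$.

Now set $\eta=1$. The roots of $P$ are simple, by the triple pole argument above. At each of them Euler's relation gives $P_\eta=-\frac23\xi P_\xi$, so Eq.(14) gives $P_{\xi\xi}+\frac49\xi^2P_\xi=0$ there. This polynomial is thus divisible by $P$, and its two highest coefficients show that

$$P_{\xi\xi}+\tfrac49\xi^2P_\xi=\tfrac49\mu\,\xi P .$$

The coefficient of $\xi^{\mu-2}$ gives $e=\frac34\mu(\mu-1)$. The two values of $e$ force $\mu=3/2$, which is impossible.

*Step 2: the quotients $c_{ij}=(x_i-x_j)_T/(x_i-x_j)$ belong to $K$.*

Near a point $y=Y\in K$ where the discriminant is nonzero, the roots and their $T$-derivatives are power series in $y-Y$, and $x_i-x_j$ has a nonzero constant term. At $y=\infty$, and by Step 1 at the zeros of the discriminant, $\partial_T$ acts only on the coefficients of the Puiseux series of $x_i-x_j$. In no case does $c_{ij}$ have a pole. An algebraic function of $y$ without poles is constant, so $c_{ij}\in K$.

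*Step 3: after possibly interchanging $y$ and $T$ when $\varepsilon=0$, there are $\gamma$ and $b$, independent of $i$, with*

$$x_{i,T}=\gamma x_i+b,\qquad \gamma_y=0,\qquad \varepsilon\gamma=0. \tag{15}$$

First let $\tau>0$. As $y\to\infty$ we have $x_i=\omega_iy^\sigma+\cdots$, where the complex constants $\omega_i$ are the roots of $F^0(x,1,0)$. These occur in nonreal conjugate pairs, so they are not all equal. If $\omega_i\ne\omega_j$, then $c_{ij}$ vanishes at $y=\infty$, so $c_{ij}=0$. Two roots with the same $\omega$ can both be compared with a third root. Hence all $x_{i,T}$ are equal, and Eq.(15) holds with $\gamma=0$.

Next let $\tau=0$, so that $\varepsilon=0$. Regard the roots as points of a vector space over $K$. For any three of them,

$$(c_{ij}-c_{ik})(x_i-x_j)+(c_{jk}-c_{ik})(x_j-x_k)=0 .$$

So $c_{ij}=c_{jk}=c_{ik}$ when the three points are not collinear. If the roots do not all lie on one line, a collinear triple can be compared with a root off its line. Then all $c_{ij}$ equal one element $\gamma\in K$, which gives Eq.(15).

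If the roots do lie on one line, then $(x_i-x_j)_y/(x_i-x_j)$ is the same for all pairs, and its $T$-derivative is $(c_{ij})_y=0$. This gives Eq.(15) with $y$ and $T$ interchanged. The interchange is harmless. The left side of Eq.(6) is symmetric in $y$ and $T$, and Step 4 uses only that $L$ is nonzero and independent of $x$.

*Step 4: conclusion.*

By Eq.(15), $(\ln g)_T=n\gamma-(\gamma x+b)g_x/g$. Put $\mathcal D=\varepsilon\partial_z+(\gamma x+b)\partial_y$. Dividing Eq.(6) by $g_x/g$ gives

$$\frac{\mathcal D(g_x)}{g_x}+b_y=\frac{\mathcal Dg+Lg_{xx}}{g}.$$

The denominators are coprime and both sides are bounded as $x\to\infty$. So both equal a quantity $\nu$ independent of $x$:

$$\mathcal Dg+Lg_{xx}=\nu g,\qquad \mathcal D(g_x)=(\nu-b_y)g_x. \tag{16}$$

Differentiating the first equation in $x$ and using the second, we get

$$\gamma g_y=b_yg_x-Lg_{xxx}. \tag{17}$$

If $\gamma=0$, comparison of degrees gives $b_y=0$ and $g_{xxx}=0$, so $n=2$.

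If $\gamma\ne0$, then $\varepsilon=0$. Write $g$ as a polynomial $G$ in $s=x+b/\gamma$. Eq.(17) and the first equation of (16) become

$$\gamma G_y=-LG_{sss},\qquad L(G_{ss}-sG_{sss})=b_y(nG-sG_s),$$

where $\nu=nb_y$ by the coefficient of $s^n$. In the second equation, the coefficient of $s^{n-2}$ on the left is $Ln(n-1)(3-n)$. It is nonzero since $n$ is even, so $b_y\ne0$. If $G$ contained odd powers of $s$, the highest of them would occur on the right and not on the left. So $G$ is even. The first equation now equates an even and an odd polynomial. Hence $G_{sss}=0$ and $n=2$. ∎

*Proof of Theorem 2.* By Lemma 3, $F=(x-p)^2+q$, and Eqs.(7)–(10) hold with $\ell_T=0$. Here $\sigma=m/2$ is an integer, $p$ has degree at most $\sigma$ in $(y,z)$, and $q$ has degree $2\sigma$ with a positive definite top-degree form.

Expand $\rho=\sqrt q$ in decreasing powers of $y$, and let $Q$ be its polynomial part. It is a polynomial of degree $\sigma$ in $(y,z)$ which contains $y^\sigma$. Eq.(10) says that $\rho_{yT}=p_y/\rho^3=O(y^{-2\sigma-1})$. Therefore $\beta=Q_T$ is independent of $y$, and

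$$\rho_T=\beta+O(y^{-2\sigma}),\qquad q_T=2\beta\rho+O(y^{-\sigma}). \tag{18}$$

Suppose $\beta\not\equiv0$. Since $q_T$ is a polynomial, Eq.(18) gives $q_T=2\beta Q$ and $\rho=Q+O(y^{-\sigma})$. Hence $k=q-Q^2$ is independent of $y$, and $k_T=0$. Eq.(10) becomes

$$p_y=hQ_y,\qquad h=\beta k .$$

The coefficient of $y^{\sigma-1}$ shows that $h$ is independent of $z$. Eqs.(8) and (9) become

$$p_z+p_Tp_y=\beta Q_y,\qquad -\ell=\tfrac12k_z+QS,\qquad\text{where } S=Q_z+\beta p_y+p_TQ_y .$$

By Eq.(7), $\deg_yS<\sigma=\deg_yQ$. So the relation $0=-\ell_T=\beta S+QS_T$ forces $S=0$. It follows that

$$p_z-hQ_z=\beta(1+h^2)Q_y .$$

The left side is independent of $y$, so $\sigma=1$. Then $Q$ is linear, and the definiteness of $q$ requires $k$ to have degree two in $z$. Since $\beta$ is a nonzero polynomial in $z$, the product $h=\beta k$ depends on $z$. This is a contradiction.

Thus $\beta=0$, and Eq.(18) gives $q_T=0$. Eq.(10) gives $p_y=0$, and Eq.(8) gives $p_z=0$. Eq.(9) with $\ell_T=0$ gives $p_{TT}=0$. So $p=cT+x_0$ and $\ell=-(q_z+cq_y)/2$, which is Eq.(11).

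Finally, a positive definite form is not annihilated by $\partial_z+c\partial_y$. Hence $\ell$ has degree $m-1\ge1$. So $a$ cannot be constant, and $v=2F_y/F+2\ell$ is unbounded. ∎

**Remark.** Eq.(3) is the $x$-derivative of Eq.(2) divided by $f^2$, so it follows from Eq.(4) even if $\ell_T\ne0$. This gives further three-dimensional lumps of Eq.(3), which do not come from Eq.(2). For example, Eqs.(7)–(10) hold for $p=y^2+T$, $q=(y^2+z^2+T)^2+1$ and $\ell=-2(2y+z)(y^2+z^2+T)$. Then

$$u=\frac{4(x-y^2-T)}{(x-y^2-T)^2+(y^2+z^2+T)^2+1}. \tag{19}$$

For $T<0$ its crest is a closed ring of height $2$. The ring shrinks to a point at $T=0$, after which the height decays as $2/\sqrt{1+T^2}$.

### 3.3 The reduction $z=x$

With $\Box=\partial_x^2-\partial_y\partial_T$, the reduced bilinear equation is

$$\Box\ln F=\frac{F_{xx}F_{xy}}{F^2}. \tag{20}$$

**Theorem 3.** *The only admissible solutions of Eq.(20), of any degree, are*

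$$F=\left|x+\lambda y+\frac T\lambda+\delta\right|^2+\frac{|\lambda|^2\operatorname{Re}\lambda}{(\operatorname{Im}\lambda)^2},\qquad \lambda,\delta\in\mathbb C,\quad \operatorname{Re}\lambda>0,\quad \operatorname{Im}\lambda\ne0. \tag{21}$$

These functions are the first class found in [5]. What is new is that there are no others.

*Proof.* Write Eq.(20) as $(F_T/F)_y=(\ln F)_{xx}-F_{xx}F_{xy}/F^2$. The leading part of the right side is $(\ln F^0)_{xx}$. By Lemma 1(a), it is the $y$-derivative of a rational function. Its residue at a root $Y=\alpha x^{1/\sigma}$ of $F^0$, where $\alpha\ne0$, is a nonzero multiple of $Y_{xx}$. Hence $\sigma=1$.

The proof of Lemma 1(b), with $\tau=1$, now shows that $F$ is a polynomial of degree $n$ in $(x,y,T)$. Its top-degree form $g$ satisfies $\Box\ln g=0$. The double and simple poles of this equation show that each root $x=X(y,T)$ of $g$ obeys $X_yX_T=1$ and $X_{yT}=0$. So $X_y$ and $X_T$ are constants, and

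$$g=\prod_i\theta_i^{\mu_i},\qquad \theta_i=x+\lambda_iy+T/\lambda_i ,$$

where the distinct numbers $\lambda_i$ occur in nonreal conjugate pairs.

Expand $\ln F=\ln g+w_1+w_2+\cdots$, where $w_j$ is homogeneous of degree $-j$ and has a power of $g$ as denominator. The terms of degree $-4$ in Eq.(20) give

$$\Box w_2=\Gamma,\qquad \Gamma=g_{xx}g_{xy}/g^2 .$$

Fix $i\ne j$ and use $(\theta_i,\theta_j,T)$ as coordinates. Then

$$\Box=\kappa_{ij}\,\partial_{\theta_i}\partial_{\theta_j}-\partial_T(\lambda_i\partial_{\theta_i}+\lambda_j\partial_{\theta_j}),\qquad \kappa_{ij}=-\frac{(\lambda_i-\lambda_j)^2}{\lambda_i\lambda_j}\ne0 .$$

On the line $\theta_i=\theta_j=0$, with $T\neq0$, the other factors are nonzero:

$$\theta_k=y(\lambda_k-\lambda_i)(\lambda_k-\lambda_j)/\lambda_k,\qquad y=T/(\lambda_i\lambda_j). \tag{22}$$

Expand $w_2$ and $\Gamma$ in Laurent series in $\theta_i,\theta_j$, and keep only the finitely many terms in which both exponents are negative. This projection commutes with $\Box$, and $\partial_{\theta_i}\partial_{\theta_j}$ is injective on such terms. Since $\Gamma$ has no terms of degree below $-4$ in $(\theta_i,\theta_j)$, the projection of $w_2$ has none below $-2$. By homogeneity it is a constant multiple of $\theta_i^{-1}\theta_j^{-1}$. Hence the projection of $\Gamma$ is a multiple of $\theta_i^{-2}\theta_j^{-2}$ alone.

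The coefficient of $\theta_i^{-1}\theta_j^{-3}$ in $\Gamma$ is $\mu_i\mu_j^2(\mu_j-1)(\lambda_i+3\lambda_j)$. Taking $\lambda_i=\bar\lambda_j$ shows that $\mu_j=1$ for every $j$.

Now write $g=\theta_i\theta_jH$. The coefficient of $\theta_i^{-2}\theta_j^{-1}$ is the value of $2[H_y+(2\lambda_i+\lambda_j)H_x]/H$ on the line. It vanishes, and so does the expression with $i$ and $j$ interchanged. Hence $H_x=H_y=0$ on the line, and Eq.(22) gives

$$0=\frac{y(H_y-\lambda_jH_x)}{H}=\sum_{k\ne i,j}\frac{\lambda_k}{\lambda_k-\lambda_i}.$$

So for fixed $i$, the number $\lambda_j/(\lambda_j-\lambda_i)$ is the same for all $j\ne i$. The map $\lambda\mapsto\lambda/(\lambda-\lambda_i)$ is injective, so there is only one such $j$. Thus $n=2$.

We can therefore write $F=|\Theta|^2+\gamma T+k$ with $\Theta=x+\lambda y+T/\lambda+\delta$ and real $\gamma,k$. Eq.(20) becomes

$$\frac{4(\operatorname{Im}\lambda)^2}{|\lambda|^2}(\gamma T+k)+2\gamma\operatorname{Re}(\bar\lambda\Theta)=4\operatorname{Re}\lambda .$$

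This gives $\gamma=0$ and the constant in Eq.(21). Positivity of $F$ is equivalent to $\operatorname{Re}\lambda>0$. ∎

### 3.4 The reduction $z=y$

The reduced bilinear equation is now

$$(\ln F)_{xy}-(\ln F)_{yT}=\frac{F_{xx}F_{xy}}{F^2}. \tag{23}$$

**Theorem 4.** *An admissible travelling wave $F=\Phi(x-\alpha T,\,y-\beta T)$ solves Eq.(23) if and only if*

$$F=A(x+T)+B(y) \tag{24}$$

*for some polynomials $A$ and $B$.*

*Proof.* Both sides of Eq.(23) vanish for Eq.(24).

Conversely, the left side of Eq.(23) is $(H/F)_y$, where $H=(1+\alpha)F_x+\beta F_y$. Suppose $\alpha\ne-1$. Then $H$ has weight at least $m-\sigma$, because its two terms have different weights if $\sigma\ne1$, and the definiteness of $F^0$ prevents cancellation if $\sigma=1$. By Lemma 1(a), the left side has weight at least $-\sigma-1$. The right side has weight at most $-3\sigma-1$, a contradiction.

So $\alpha=-1$, and $\beta(\ln F)_{yy}=F_{xx}F_{xy}/F^2$. As $y\to\infty$, the left side is $-\beta my^{-2}+O(y^{-3})$ and the right side is $O(y^{-3})$. Hence $\beta=0$ and $F_{xx}F_{xy}=0$. Since $F_{xx}\not\equiv0$, we get $F_{xy}=0$. ∎

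Any two nonconstant positive polynomials $A$ and $B$ give a lump, so all even degrees occur. The second class of [5] is the case in which both are quadratic. The form (24) is analogous to the variable separation solutions of Eq.(1) in [1].

## 4. Concluding Remarks and Future Tasks

The Jimbo-Miwa like equation has rational lumps $u$ localized in all three space directions, with any number of peaks. Among admissible denominators of all degrees, Eq.(11) exhausts the solutions of the bilinear equation. The exponential factor and the polynomial background of the auxiliary field $v$ are both unavoidable in this class, which explains why a search among polynomials misses these lumps. The two planar reductions behave differently: $z=x$ admits only quadratic admissible lumps, while $z=y$ admits lumps of every even degree.

Three problems are not settled here. The first is to classify lumps whose denominators have a degenerate leading part. The second is to classify the solutions of Eq.(3), such as Eq.(19), for which $\ell_T\ne0$. The third is to decide whether the reduction $z=y$ has admissible lumps that are not travelling waves.
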